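\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\rcd}{\mathrm{RCD}}
\newcommand{\ncrcd}{\mathrm{ncRCD}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\lip}{\mathrm{lip}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{Gluing and maximal volume rigidity for $\rm RCD$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

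\begin{document}

\begin{abstract}
We show that a proper, surjective, volume-preserving $1$-Lipschitz map between non-collapsed $\rcd(K,N)$ spaces is a gluing of the boundary by a length-preserving involution. We then classify the $\rcd(K,N)$ spaces, collapsed or not, in which the Bishop--Gromov inequality is an equality up to the radius. This yields a Ricci curvature version of the volume--radius theorem of Grove and Petersen. A closed manifold of almost maximal volume is close to one of finitely many explicit models, and it is either simply connected or diffeomorphic to $\R P^n$. In every dimension $n\geq4$ a model occurs that is impossible under a sectional curvature bound. We also answer a question of Li, Pasqualetto and Qian by removing the porosity assumption from their rigidity theorem for rectifiable spaces.
\end{abstract}

\keywords{Lipschitz-volume rigidity; $\rcd(K,N)$ spaces; boundary gluing; volume pinching; lip-to-Lip property.}
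\subjclass[2020]{53C23, 53C24, 53C20}

\maketitle
\tableofcontents

\section{Introduction}

We call a $1$-Lipschitz map $f\colon X\to Y$ between $n$-dimensional spaces \emph{volume-preserving} if
\[
\H^n(f(A))=\H^n(A)\qquad\text{for every Borel set }A\subset X.
\]
Between closed Riemannian manifolds, such a map is an isometry. If $X$ has boundary, it may instead identify boundary points, as when a rectangle is rolled into a cylinder.

For compact Alexandrov spaces, N.~Li \cite{Li15} proved that nothing else can happen: if $f$ is onto, then $Y$ is glued from $X$ along the boundary. Under a Ricci curvature bound, rigidity was proved for non-collapsed limits of manifolds by N.~Li and Wang \cite{LW14}, and for non-collapsed $\rcd$ spaces without boundary by Connell et al.\ \cite{CDNPSW24}. Z.~Li, Pasqualetto and Qian \cite{LPQ26} recently allowed boundary. They showed that $f$ is an intrinsic isometry on the interior, and that it is an isometric bijection exactly when $f(\partial X)\subset\partial Y$. Their theorem does not describe $Y$ when this inclusion fails.

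We give that description here. We then study the classical extremal problem in which such gluings arise, that of maximizing the volume for a given radius. We begin with a question from \cite{LPQ26} about general rectifiable spaces.

A metric measure space has the \emph{lip-to-Lip property} if $\Lip(\Phi)=\|\lip(\Phi)\|_{L^\infty}$ for all Lipschitz functions $\Phi$, where $\lip$ is the pointwise Lipschitz constant. Part (i) below was proved in \cite[Theorem~1.1]{LPQ26} under the extra assumption that porous sets are negligible, and it was left open whether this assumption is needed.

\begin{theorem}[Rectifiable spaces]\label{thm:rect}
Let $Y$ be a locally complete, separable, $n$-rectifiable metric space with $\H^n$ finite on balls.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose that $(Y,\H^n)$ has the lip-to-Lip property. Let $X$ be another locally complete, separable, $n$-rectifiable space with $\H^n$ finite on balls. Then every open, locally biLipschitz, volume-preserving $1$-Lipschitz map $f\colon X\to Y$ is a local isometry. If $X$ and $Y$ are complete, then $f$ is an isometric bijection.
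\item If $(Y,\H^n)$ does not have the lip-to-Lip property, then some biLipschitz, volume-preserving $1$-Lipschitz bijection onto $Y$ is not an isometry.
\end{enumerate}
\end{theorem}

We write $\ncrcd(K,N)$ for the $\rcd(K,N)$ spaces with fully supported reference measure $\H^N$. For such a space, $\theta_X$ denotes the volume density, $\partial X$ the boundary in the sense of \cite{DPG18}, and $X^\circ=X\setminus\partial X$. In a disjoint union, different components are at infinite distance. If $\sigma$ is an involution of a subset of $X$, the glued pseudodistance is
\[
d_\sigma(x,x')=\inf\Big\{\sum_{i=0}^k d_X(a_i,b_i)\;\Big|\;a_0=x,\ b_k=x',\ a_{i+1}=\sigma(b_i)\text{ for }i<k\Big\}.
\]

\begin{theorem}[Gluing]\label{thm:glue}
Let $N\geq2$, let $X$ be a disjoint union of at most countably many $\ncrcd(K,N)$ spaces, and let $Y$ be an $\ncrcd(K,N)$ space. Let $f\colon X\to Y$ be a proper, surjective, volume-preserving $1$-Lipschitz map. Then there are a relatively open set $G\subset\partial X$ and a locally biLipschitz involution $\sigma$ of $G$ without fixed points such that:
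\begin{enumerate}[label=\textup{(\roman*)}]
\item $\sigma$ preserves $\H^{N-1}$ and the lengths of curves in $G$.
\item $d_Y(f(x),f(x'))=d_\sigma(x,x')$ for all $x,x'\in X$.
\item Every fibre is finite, and $\theta_Y(y)=\sum_{x\in f^{-1}(y)}\theta_X(x)$ for every $y\in Y$. Outside a set of Hausdorff dimension at most $N-2$ in $Y$, each fibre is a single point of $X^\circ$, a single point of $\partial X$ lying over $\partial Y$, or a pair $\{x,\sigma(x)\}$ lying over $Y^\circ$.
\item $f_\#(\H^{N-1}|_{\partial X})=\H^{N-1}|_{\partial Y}+2\,\H^{N-1}|_{f(G)}$.
\end{enumerate}
\end{theorem}

For a smooth domain, the theorem and its converse give a full classification.

\begin{corollary}\label{cor:smooth}
Let $X$ be a compact connected Riemannian $N$-manifold with convex boundary and $\Ric\geq K$. Up to isometry, the volume-preserving $1$-Lipschitz maps from $X$ onto $\ncrcd(K,N)$ spaces are exactly the quotient maps $X\to X/\phi$, where $\phi$ is an isometry of $\partial X$ with $\phi^2=\mathrm{id}$.
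\end{corollary}

If $X$ is compact, the identity $f_\#\H^N=\H^N$ already implies that $f$ is proper and onto. For non-compact $X$ it does not suffice to make $f$ a gluing.

\begin{example}
On a closed hyperbolic surface $Y$, take a maximal geodesic lamination without isolated leaves. It has zero area, and the metric completion $X$ of its complement is a finite disjoint union of ideal triangles. The natural map $f\colon X\to Y$ is $1$-Lipschitz and satisfies $f_\#\H^2=\H^2$. It is injective, so no points are glued, but it is not an isometry.
\end{example}

We turn to spaces of maximal volume. Let $\sn$ solve $\sn''+\kappa\sn=0$ with $\sn(0)=0$ and $\sn'(0)=1$. Put $\pi_\kappa=\pi/\sqrt\kappa$ if $\kappa>0$, and $\pi_\kappa=\infty$ otherwise. For a metric measure space $Z$ and $0<R<\pi_\kappa$, consider the truncated cone
\[
C_R(Z)=[0,R]\times_{\sn}Z,
\]
with its length metric and the measure $\sn^{N-1}(r)\,dr\otimes\m_Z$. Let $D_R(Z)$ be its double along $\{r=R\}$. For an isometric involution $\phi$ of $Z$, possibly the identity, $C_R(Z)/\phi$ is obtained by gluing $(R,z)$ to $(R,\phi z)$. Equivalently, it is the quotient of $D_R(Z)$ by the isometric involution $\hat\phi(r,z)=(2R-r,\phi z)$.

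The next theorem needs no non-collapsing assumption. Its main case is that of a single ball $X=\bar B_R(p)$.

\begin{theorem}[Maximal volume]\label{thm:max}
Let $N\in[2,\infty)$ and $0<R<\pi_\kappa$. Let $(X,d,\m)$ be an $\rcd((N-1)\kappa,N)$ space with full support and Hausdorff dimension greater than one. Suppose that the balls $B_R(p)$, $p\in P$, are pairwise disjoint, that their closures cover $X$, and that for each $p\in P$ the ratio
\[
\m(B_r(p))\Big/\int_0^r\sn^{N-1}
\]
is constant for $r\in(0,R]$. Then $R\leq\pi_\kappa/2$, and for some $\rcd(N-2,N-1)$ space $Z$ of diameter at most $\pi$ one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $P$ is a single point and $X\cong C_R(Z)/\phi$ for a measure-preserving isometric involution $\phi$ of $Z$;
\item $P$ consists of two points and $X\cong D_R(Z)$.
\end{enumerate}
Conversely, for $R\leq\pi_\kappa/2$ all these spaces satisfy $\rcd((N-1)\kappa,N)$.
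\end{theorem}

For Alexandrov spaces and a single ball, this is due to N.~Li and Rong \cite{LR12}. The open balls are cones by a theorem of De Philippis and Gigli \cite{DPG16}, so the new content is the way in which they close up.

Let $V_\kappa(R)$ be the volume of a ball of radius $R$ in the $n$-dimensional model space of curvature $\kappa$. For $0\leq k\leq n$, let $\phi_k=\operatorname{diag}(I_k,-I_{n-k})$ act on $S^{n-1}$, and set
\[
\mathbf B_k=C_R(S^{n-1})/\phi_k.
\]
Then $\mathbf B_0$ is homeomorphic to $\R P^n$. For $k\geq1$, the space $\mathbf B_k$ is singular along a sphere $S^{k-1}$, with transversal cone $\R^{n-k+1}/\{\pm1\}$.

Grove and Petersen \cite{GP92} considered closed manifolds with $\sec\geq\kappa$, radius at most $R\leq\pi_\kappa/2$, and volume close to $V_\kappa(R)$. They proved that these are close to $\mathbf B_0$ or $\mathbf B_{n-1}$, and homeomorphic to $\R P^n$ or $S^n$. Our last result treats Ricci curvature.

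\begin{theorem}[Almost rigidity]\label{thm:almost}
Fix $n\geq2$, $\kappa\in\R$ and $0<R<\pi_\kappa$. For every $\eps>0$ there is $\delta>0$ with the following property. Let $M$ be a closed connected Riemannian $n$-manifold with
\begin{equation}\label{eq:pinch}
\Ric\geq(n-1)\kappa,\qquad\operatorname{rad}(M)\leq R,\qquad\vol(M)\geq(1-\delta)V_\kappa(R).
\end{equation}
Then $R\leq\pi_\kappa/2$, and $d_{\rm GH}(M,\mathbf B_k)\leq\eps$ for some $k$ such that either
\begin{enumerate}[label=\textup{(\roman*)}]
\item $k=0$ and $M$ is diffeomorphic to $\R P^n$, or
\item $1\leq k\leq n-1$, the number $n-k$ is odd, and $M$ is simply connected.
\end{enumerate}
Moreover, if $n\geq4$ and $R\leq\pi_\kappa/2$, then $\mathbf B_{n-3}$ is a limit of manifolds that satisfy \eqref{eq:pinch} with $\delta\to0$ and have $b_2>0$.
\end{theorem}

For $n=3$, the Poincar\'e conjecture then shows that $M$ is diffeomorphic to $S^3$ or $\R P^3$. The last assertion shows that this dichotomy fails in every higher dimension. Since $\mathbf B_0$ and $\mathbf B_{n-1}$ occur already in \cite{GP92}, the theorem determines all limit spaces for $n\leq5$.

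Two questions remain open here. We do not decide whether $\mathbf B_k$ is a limit of such manifolds when $k\geq1$ and $n-k\geq5$ is odd. Apart from Corollary~\ref{cor:smooth} and Theorem~\ref{thm:max}, we also do not characterize the involutions that produce an $\rcd$ space.

Section~\ref{sec:rect} proves Theorem~\ref{thm:rect}. Section~\ref{sec:glue} proves Theorem~\ref{thm:glue}, starting from the results of \cite{LPQ26}. Section~\ref{sec:max} proves Theorems~\ref{thm:max} and~\ref{thm:almost}. Its main tools are the splitting theorem, applied at the points where the cones meet, and the non-branching of geodesics.

\section{Rigidity for rectifiable metric spaces}\label{sec:rect}

\subsection{Self-improvement of the lip-to-Lip property}
In \cite{LPQ26}, porosity is used to compare the pointwise Lipschitz constant of a function with that of its restriction to a chart. We avoid this comparison by modifying the function near the charts. Related approximations appear in \cite{BES24}.

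\begin{lemma}\label{lem:improve}
Let $(Y,d,\m)$ have the lip-to-Lip property, and let $\Phi\colon Y\to\R$ be Lipschitz. Suppose that non-empty sets $E_1,E_2,\dots$ cover $\m$-almost all of $Y$, and that $\Phi|_{E_j}$ is $L$-Lipschitz for every $j$. Then $\Phi$ is $L$-Lipschitz.
\end{lemma}

\begin{proof}
Fix $\eps>0$. Put $L_i=L+(1-2^{-i})\eps$ and $\Lambda=\max\{\Lip(\Phi),L\}+\eps$. Starting with $\Phi_0=\Phi$, we construct functions $\Phi_i$ that are $L_i$-Lipschitz on every $E_j$ and satisfy $\Lip(\Phi_i)\leq\Lambda-2^{-i}\eps$.

Given $\Phi_{i-1}$, let $\psi$ be an $L_{i-1}$-Lipschitz extension of $\Phi_{i-1}|_{E_i}$ to $Y$. With $\eta=2^{-i}\eps/(2\Lambda)$, define
\[
\chi=\min\Big\{1,\max\Big\{0,\ \eta\log\frac{\eta}{d(\cdot,E_i)}\Big\}\Big\},\qquad\Phi_i=(1-\chi)\Phi_{i-1}+\chi\psi.
\]
Since $|\psi-\Phi_{i-1}|\leq2\Lambda\,d(\cdot,E_i)$, we have $|\Phi_i-\Phi_{i-1}|\leq2^{-i}\eps$. If $d(y,E_i)\leq d(x,E_i)$, then $|\chi(x)-\chi(y)|\,d(y,E_i)\leq\eta\,d(x,y)$, and so
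\[
|\Phi_i(x)-\Phi_i(y)|\leq(1-\chi(x))|\Phi_{i-1}(x)-\Phi_{i-1}(y)|+\chi(x)|\psi(x)-\psi(y)|+2^{-i}\eps\,d(x,y).
\]
Hence, for every $A\subset Y$,
\begin{equation}\label{eq:step}
\Lip(\Phi_i|_A)\leq\max\{\Lip(\Phi_{i-1}|_A),L_{i-1}\}+2^{-i}\eps.
\end{equation}
Taking $A=E_j$ and $A=Y$ completes the induction.

The function $\Phi_i$ equals $\psi$ on an open neighborhood $O_i$ of $E_i$. By \eqref{eq:step}, every later $\Phi_l$ is $L_l$-Lipschitz on $O_i$. So the uniform limit $\Phi_\infty$ is Lipschitz and has $\lip(\Phi_\infty)\leq L+\eps$ on $\bigcup_iO_i$, a set of full measure. It is therefore $(L+\eps)$-Lipschitz. As $|\Phi_\infty-\Phi|\leq\eps$, the claim follows by letting $\eps\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rect}}
(i) Fix $x_0\in X$ and an open neighborhood $U$ of $x_0$ that is mapped by $f$ in a biLipschitz way onto an open set $V$. Let $g\colon E\subset\R^n\to U$ be a biLipschitz parametrization of a piece of $U$.

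At almost every point of $E$, the metric differentials of $g$ and $f\circ g$ are norms, and the second is bounded by the first. Their Jacobians agree almost everywhere by the area formula \cite{Kir94}. Their unit balls are then nested and of equal volume, so the two norms coincide. Hence
\[
\frac{d_Y(f(z),f(x))}{d_X(z,x)}\to1\qquad\text{as }g(E)\ni z\to x,\quad\text{for almost every }x\in g(E).
\]
Sorting the points by the scale below which this ratio exceeds $(1+\eps)^{-1}$, we cover almost all of $V$ by countably many sets on which $(f|_U)^{-1}$ is $(1+\eps)$-Lipschitz.

We use the test function from the proof of \cite[Theorem~2.20]{LPQ26}. For $x_1\in U$, set
\[
\Phi(f(x))=\min\{d_X(x,x_1),\ d_Y(f(x),Y\setminus V),\ 1\}\qquad\text{for }x\in U,
\]
and $\Phi=0$ outside $V$. This function is Lipschitz on $Y$. It is $(1+\eps)$-Lipschitz on $Y\setminus V$ and on each of the sets above. Since $\eps$ is arbitrary, Lemma~\ref{lem:improve} shows that $\Phi$ is $1$-Lipschitz. For $x_1,x_2$ close to $x_0$ this gives
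\[
d_X(x_1,x_2)=\Phi(f(x_2))-\Phi(f(x_1))\leq d_Y(f(x_1),f(x_2)).
\]
Thus $f$ is a local isometry.

Now let both spaces be complete. By \cite[Proposition~A.4]{LPQ26}, $Y$ is a length space and $\H^n$ has full support in $Y$. If two points had the same image, they would have disjoint bounded open neighborhoods with the same image, contradicting volume preservation. So $f$ is injective. Since $f$ is an open local isometry and $X$ is complete, every rectifiable curve starting in $f(X)$ lifts to a curve of the same length. Hence $f$ is onto and $f^{-1}$ is $1$-Lipschitz.

(ii) After scaling, there is a Lipschitz function $\Phi$ with $\lip(\Phi)\leq1$ almost everywhere and $\Lip(\Phi)>1$. Put $d'(x,y)=\max\{d_Y(x,y),|\Phi(x)-\Phi(y)|\}$. The identity $(Y,d')\to(Y,d_Y)$ is $1$-Lipschitz and biLipschitz, and it is not an isometry. For each $\eps>0$, the set $\{\lip(\Phi)\leq1\}$ is a countable disjoint union of Borel sets on which $d'\leq(1+\eps)d_Y$. So the two distances define the same measure $\H^n$. \qed

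\section{Gluing for non-collapsed RCD spaces}\label{sec:glue}

\subsection{Preliminaries}
Let $X$ be an $\ncrcd(K,N)$ space. Its density is
\[
\theta_X(x)=\lim_{r\to0}\frac{\H^N(B_r(x))}{\omega_Nr^N}.
\]
We use the following facts.

\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F:dens} The density is lower semicontinuous, takes values in $(0,1]$, and is at most $1/2$ on $\partial X$. The singular stratum $\mathcal S_X^{N-2}$ has Hausdorff dimension at most $N-2$. Every point outside it is an interior point of density $1$ or a boundary point of density $1/2$ \cite{DPG18,BNS22}.

\item\label{F:reg} Let $(X_i,x_i)$ be $\ncrcd(K_i,N)$ spaces with $K_i\to0$. Suppose that, for every $r>0$, the lower limit of $\H^N(B_r(x_i))/(\omega_Nr^N)$ is at least $1$. Then $(X_i,x_i)\to(\R^N,0)$ \cite{DPG18}. If instead $x_i\in\partial X_i$ and this lower limit is at least $1/2$, then $(X_i,x_i)\to(\R^N_+,0)$, by the boundary volume $\eps$-regularity theorem of \cite{BNS22}.

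\item\label{F:lpq} A volume-preserving $1$-Lipschitz map $f\colon X\to Y$ between $\ncrcd(K,N)$ spaces is open and locally isometric on $X^\circ$. Moreover, at every $x\in X$,
\begin{equation}\label{eq:ratio}
\lim_{z\to x}\frac{d_Y(f(z),f(x))}{d_X(z,x)}=1.
\end{equation}
See \cite[Theorems~1.3 and~3.6]{LPQ26}.

\item\label{F:avoid} Let $E\subset X$ have Hausdorff dimension at most $N-2$, and let $x_0$ have positive distance from $E$. Then a dense set of points can be joined to $x_0$ by shortest paths that avoid $E$. This follows from \cite[Lemma~3.7]{LPQ26}, applied to small balls.

\item\label{F:curve} A map from an interval to a pseudometric space is $1$-Lipschitz if its pointwise Lipschitz constant is at most $1$ at every parameter. This is the usual connectedness argument.
\end{enumerate}

For the rest of this section, $f\colon X\to Y$ is as in Theorem~\ref{thm:glue}. Fact \ref{F:lpq} applies on each component of $X$.

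\subsection{Fibres and densities}

\begin{lemma}\label{lem:fibres}
Every fibre $f^{-1}(y)=\{x_1,\dots,x_l\}$ is finite. For each $\eps>0$ and all sufficiently small $r$,
\begin{equation}\label{eq:balls}
\bigcup_jB_r(x_j)\subset f^{-1}(B_r(y))\subset\bigcup_jB_{(1+\eps)r}(x_j).
\end{equation}
In particular, $\theta_Y(y)=\sum_j\theta_X(x_j)$. If the fibre meets $X^\circ$, then $l=1$.
\end{lemma}

\begin{proof}
The fibre is discrete by \eqref{eq:ratio} and compact by properness, so it is finite. Properness also shows that $f^{-1}(B_r(y))$ lies in any prescribed neighborhood of the fibre once $r$ is small. Then \eqref{eq:ratio} gives the second inclusion in \eqref{eq:balls}, and the first is trivial. The density formula follows by taking volumes.

Suppose that $x_1\in X^\circ$ and $l\geq2$. Since $f$ is open on $X^\circ$, there are disjoint bounded open sets $U_1\ni x_1$ and $U_2\ni x_2$ with $f(U_2)\subset f(U_1)$. Then $\H^N(U_1\cup U_2)=\H^N(f(U_1))=\H^N(U_1)$, which is impossible.
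\end{proof}

\begin{lemma}\label{lem:area}
For every Borel set $A\subset X$,
\[
\H^{N-1}(A)=\int_Y\#(A\cap f^{-1}(y))\,d\H^{N-1}(y).
\]
\end{lemma}

\begin{proof}
Fix $\eps\in(0,1)$. By \eqref{eq:ratio}, $X$ is the union over $j$ of the closed sets
\[
\{x\mid d_Y(f(z),f(x))\geq(1-\eps)d_X(z,x)\text{ for all }z\in B_{1/j}(x)\}.
\]
Cutting these into pieces of diameter less than $1/j$, we partition $A$ into Borel sets $A_i$ on which $(1-\eps)d_X\leq d_Y(f(\cdot),f(\cdot))\leq d_X$. The integral in the statement equals $\sum_i\H^{N-1}(f(A_i))$. It therefore lies between $(1-\eps)^{N-1}\H^{N-1}(A)$ and $\H^{N-1}(A)$.
\end{proof}

\subsection{The gluing involution}
We must exclude that small folds of the boundary accumulate at a point where two sheets are glued. For this we need a two-point version of \eqref{eq:ratio}.

\begin{lemma}\label{lem:nofold}
There is $\eps_0=\eps_0(N)\in(0,1/6)$ with the following property. Suppose that $x\in\partial X$, $\theta_X(x)>\frac12-\eps_0$ and $\theta_Y(f(x))>1-2\eps_0$. Then
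\[
d_Y(f(a),f(b))\geq\tfrac12d_X(a,b)
\]
for all $a,b\in\partial X$ sufficiently close to $x$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $f_i\colon X_i\to Y_i$ and $x_i\in\partial X_i$, with constants $\eps_i\to0$. By continuity of the volume of balls and the Bishop--Gromov inequality, there is $\rho_i>0$ such that
\[
\H^N(B_r(a))\geq(\tfrac12-2\eps_i)\omega_Nr^N,\qquad\H^N(B_r(f_i(a)))\geq(1-3\eps_i)\omega_Nr^N
\]
for all $r\leq\rho_i$ and all $a$ near $x_i$.

Choose a pair $a_i,b_i\in\partial X_i$ that violates the conclusion, and rescale so that $d(a_i,b_i)=1$. The pair can be taken arbitrarily close to $x_i$. So we may assume that, after rescaling, $\rho_i\to\infty$ and the curvature bounds tend to zero. By \ref{F:reg}, the component of $X_i$ pointed at $a_i$ converges to $\R^N_+$, and $(Y_i,f_i(a_i))$ converges to $\R^N$.

A subsequence of $(f_i)$ converges to a $1$-Lipschitz map $F\colon\R^N_+\to\R^N$. It sends some pair at distance $1$ to a pair at distance at most $1/2$. Volume convergence gives $F_\#\H^N\leq\H^N$, and hence, for compact $A$,
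\[
\H^N(A)\leq\H^N(F^{-1}(F(A)))\leq\H^N(F(A))\leq\H^N(A).
\]
So $F$ is volume-preserving. By \ref{F:lpq}, it is a local isometry on the open half-space. It is therefore the restriction of a rigid motion, a contradiction.
\end{proof}

Let $G$ be the union of the fibres that consist of exactly two points, both of density greater than $\frac12-\eps_0$. Let $\sigma$ exchange the two points of each such fibre. By Lemma~\ref{lem:fibres}, $G\subset\partial X$.

\begin{proposition}\label{prop:sigma}
The set $G$ is open in $\partial X$, and $\sigma$ is locally biLipschitz.
\end{proposition}

\begin{proof}
Let $x_1\in G$, $x_2=\sigma(x_1)$ and $y=f(x_1)$. By Lemma~\ref{lem:fibres}, $\theta_Y(y)>1-2\eps_0$. Using Lemma~\ref{lem:nofold} and lower semicontinuity, choose disjoint neighborhoods $U_j$ of $x_j$ on which $\theta_X>\frac12-\eps_0$, and such that $f$ is $2$-biLipschitz on $U_j\cap\partial X$. Choose also a neighborhood $V$ of $y$ with $f^{-1}(V)\subset U_1\cup U_2$ and $\theta_Y>1-2\eps_0$ on $V$.

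Let $x\in\partial X\cap f^{-1}(V)$. Then $\theta_X(x)\leq\frac12<\theta_Y(f(x))$. By Lemma~\ref{lem:fibres}, the fibre of $x$ has at least two points, and all of them lie in $\partial X$. It has at most one point in each $U_j$. Hence $x\in G$, and near $x_1$ we have $\sigma=(f|_{U_2\cap\partial X})^{-1}\circ f$.
\end{proof}

\subsection{Proof of the gluing theorem}

\begin{proof}[Proof of Theorem~\ref{thm:glue}]
Put $E=f(\mathcal S^{N-2}_X)\cup\mathcal S^{N-2}_Y$. Its Hausdorff dimension is at most $N-2$. If $y\notin E$, then $y$ and all its preimages have density $1$ or $1/2$, according to whether they are interior or boundary points. The density formula leaves the three possibilities $1=1$, $\frac12=\frac12$ and $1=\frac12+\frac12$. This proves (iii). Part (iv) then follows from Lemma~\ref{lem:area}.

The same lemma shows that $\sigma$ preserves $\H^{N-1}$, because $f\circ\sigma=f$ and $f$ is locally injective on $G$. Applying \eqref{eq:ratio} at $x$ and at $\sigma(x)$ gives
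\begin{equation}\label{eq:sigmaratio}
\frac{d_X(\sigma(z),\sigma(x))}{d_X(z,x)}\to1\qquad\text{as }G\ni z\to x.
\end{equation}
By \ref{F:curve}, $\sigma$ does not increase lengths. Being an involution, it preserves them. This proves (i).

In (ii), the inequality $d_Y(f(x),f(x'))\leq d_\sigma(x,x')$ is clear. For the reverse one, put $E'=E\setminus f(X^\circ)$. Each fibre over $Y\setminus E'$ is a point or a $\sigma$-orbit, so $d_\sigma$ descends to $Y\setminus E'$. By \eqref{eq:balls},
\[
\limsup_{y'\to y}\frac{d_\sigma(y,y')}{d_Y(y,y')}\leq1\qquad\text{for every }y\in Y\setminus E'.
\]
So \ref{F:curve} gives $d_\sigma(y,y')\leq d_Y(y,y')$ whenever a shortest path from $y$ to $y'$ avoids $E'$.

Let $x,x'\in X^\circ$. As $f(X^\circ)$ is open, $f(x)$ has positive distance from $E'$. By \ref{F:avoid}, there are points $y_i\to f(x')$ joined to $f(x)$ by shortest paths that avoid $E'$. For large $i$ we can write $y_i=f(x_i)$ with $x_i\to x'$. Since $d_\sigma\leq d_X$, we obtain $d_\sigma(x,x')\leq d_Y(f(x),f(x'))$. The density of $X^\circ$ extends this to all pairs.
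\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:smooth}]
All boundary points of $X$ have density $1/2$. So every fibre has at most two points, and $G$ is the union of the two-point fibres. Define $\phi=\sigma$ on $G$ and $\phi=\mathrm{id}$ on $\partial X\setminus G$.

The map $\phi$ is continuous on $G$ by Proposition~\ref{prop:sigma}. It is continuous at the remaining points because their fibres are singletons and $X$ is compact. Thus \eqref{eq:sigmaratio} holds for $\phi$ at every boundary point, and $\phi$ preserves lengths by \ref{F:curve}. So $\phi$ is an isometry of $\partial X$, and Theorem~\ref{thm:glue}(ii) gives $Y=X/\phi$.

Conversely, glue two copies of $X$ by $\phi$. The result satisfies $\mathrm{CD}(K,N)$ by \cite{Ket23}. It is a manifold with a continuous Riemannian metric, so it is $\rcd(K,N)$. The space $X/\phi$ is its quotient by the isometric involution that exchanges the two copies. This quotient is $\rcd(K,N)$ by \cite{GKMS18}, and its measure is a constant multiple of $\H^N$.
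\end{proof}

\section{Spaces of maximal volume}\label{sec:max}

\subsection{The seam}
Let $X$ and $P$ be as in Theorem~\ref{thm:max}. We apply the volume cone theorem \cite[Theorem~1.1 and Section~4]{DPG16}; its exceptional cases are one-dimensional and do not occur here. For each $p\in P$, it gives an $\rcd(N-2,N-1)$ space $Z_p$ of diameter at most $\pi$, with more than one point, and a measure-preserving, locally isometric homeomorphism from $\{r<R\}\subset C_R(Z_p)$ onto $B_R(p)$. This map carries $r$ to $d(p,\cdot)$.

These maps extend to a $1$-Lipschitz surjection
\[
f\colon\hat X=\bigsqcup_{p\in P}C_R(Z_p)\to X.
\]
It is proper because $P$ is $2R$-separated. Let $W=\bigsqcup_pZ_p$, with the metric $d_W=\sn(R)\,d_{Z_p}$ and the measure $\m_W=\m_{Z_p}$ on $Z_p$. We write points of $\hat X$ as $(s,w)$, where $s=R-r$ and $w\in W$.

The \emph{seam} is the closed set
\[
\Gamma=X\setminus\bigcup_pB_R(p)=f(\{0\}\times W).
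\]
It is $\m$-null, being a countable union of metric spheres. The function $u=R-d(\cdot,P)$ is $1$-Lipschitz, vanishes exactly on $\Gamma$, and satisfies $u(f(s,w))=s$. A curve that avoids $\Gamma$ lifts to $\hat X$ with the same length. Hence, for $a=(s,w)$ and $a'=(s',w')$,
\begin{equation}\label{eq:lift}
d(f(a),f(a'))<s+s'\quad\Longrightarrow\quad d(f(a),f(a'))=d_{\hat X}(a,a').
\end{equation}

Suppose that $f(0,z)=f(0,z^*)$ with $z\neq z^*$. For small $s$, the points $(s,z)$ and $(s,z^*)$ are more than $2s$ apart in $\hat X$. So \eqref{eq:lift} forces $d(f(s,z),f(s,z^*))=2s$, and the two radial segments together form a shortest path.

Geodesics in $X$ do not branch \cite{Den25}. Therefore every fibre has at most two points. We define an involution $\phi$ of $W$ by letting $\{w,\phi w\}$ be the fibre over $f(0,w)$.

\begin{lemma}\label{lem:split}
Suppose that $z^*=\phi z\neq z$. Let $U$ and $U^*$ be disjoint compact neighborhoods of $z$ and $z^*$ in $W$, and let $I$ be the compact set $\{w\in U\mid\phi w\in U^*\}$. Then:
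\begin{enumerate}[label=\textup{(\alph*)}]
\item $d_W(w,I)=o(d_W(w,z))$ as $w\to z$;
\item $d_W(\phi w,z^*)/d_W(w,z)\to1$ as $I\ni w\to z$;
\item $\m_W(B_r(z^*))/\m_W(B_r(z))\to1$ as $r\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $y=f(0,z)$. By properness, the compact sets $A=f([0,R/2]\times U)$ and $A^*=f([0,R/2]\times U^*)$ cover a neighborhood of $y$. Their intersection is $f(\{0\}\times I)$. Define $v=u$ on $A$ and $v=-u$ on $A^*$. A short curve near $y$ from $A$ to $A^*$ meets $A\cap A^*$, where $u=0$. So $v$ is $1$-Lipschitz near $y$.

Let $r_i\to0$, and blow up $X$ at $y$ along a subsequence. The two radial segments converge to a line. By the splitting theorem \cite{Gig13}, the limit is a product $\R\times T$ with a product measure. The functions $v/r_i$ subconverge to a $1$-Lipschitz function that equals the first coordinate on the line. Such a function is squeezed between the two Busemann functions of the line, so it is the first coordinate everywhere.

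Let $w_i\in U$ satisfy $d(f(0,w_i),y)=O(r_i)$. The curves $s\mapsto f(r_is,w_i)$ subconverge to a $1$-Lipschitz curve with first coordinate $s$. This curve must be $s\mapsto(s,\tau)$ for some $\tau\in T$. Let $w_i'\in U$ be a second such sequence, with limit $\tau'$. Apply \eqref{eq:lift} at height $s=s'=Lr_i$, for a fixed $L>d_T(\tau,\tau')$. Within distance $O(r_i)$ of $\{s=0\}$, the warping function is $(1+o(1))\sn(R)$. We obtain
\begin{equation}\label{eq:cross}
\lim_{i\to\infty}\frac{d_W(w_i,w_i')}{r_i}=d_T(\tau,\tau')=\lim_{i\to\infty}\frac{d(f(0,w_i),f(0,w_i'))}{r_i}.
\end{equation}
The same holds for sequences in $U^*$, whose radial segments converge to rays $s\mapsto(-s,\tau)$.

For (a), let $w_i\to z$ and $r_i=d_W(w_i,z)$, with $f(0,w_i)\to(0,\tau)$. Join two points that converge to $(1,\tau)$ and $(-1,\tau)$ by a shortest path. The function $v$ changes sign along it, so it contains a point $f(0,w_i')$ with $w_i'\in I$. The limit path is vertical, so $f(0,w_i')\to(0,\tau)$. By \eqref{eq:cross}, $d_W(w_i,w_i')=o(r_i)$.

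For (b), take $r_i=d_W(w_i,z)$ again. Apply \eqref{eq:cross} to the pair $(w_i,z)$ and to the pair $(\phi w_i,z^*)$. The two pairs have the same images in $X$.

For (c), write the base point of the limit as $(0,\tau_0)$. By \eqref{eq:cross}, the sets
\[
f\big((0,r_i)\times B_{r_i}(z)\big)\qquad\text{and}\qquad f\big((0,r_i)\times B_{r_i}(z^*)\big)
\]
converge to $(0,1)\times B_1(\tau_0)$ and $(-1,0)\times B_1(\tau_0)$. These limits have negligible boundaries and equal positive measures. The measures of the two approximating sets are the same multiple of $\m_W(B_{r_i}(z))$ and of $\m_W(B_{r_i}(z^*))$.

Every sequence has a subsequence to which these arguments apply, so the lemma follows.
\end{proof}

\begin{proposition}\label{prop:phi}
The involution $\phi$ is a measure-preserving isometry of $W$.
\end{proposition}

\begin{proof}
Let $z\neq\phi z$, and use the notation of Lemma~\ref{lem:split}. We claim that $I$ is a neighborhood of $z$.

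If not, choose $w\notin I$ very close to $z$, and a nearest point $z'\in I$. Then $z'$ lies in the interior of $U$, and by (b) the point $\phi z'$ lies in the interior of $U^*$. So the lemma applies at $z'$, with the same set $I$. Every point $w'$ on a shortest path from $z'$ to $w$ satisfies $d_W(w',I)=d_W(w',z')$. This contradicts (a) and proves the claim.

By the claim and (b), $\phi$ has pointwise Lipschitz constant $1$ at every point that it moves. It is also continuous at its fixed points. Indeed, if $w_i\to z=\phi z$, then $(\phi w_i)$ is precompact by properness, and each of its limit points lies in the fibre $\{z\}$.

Let $c\colon[0,L]\to W$ be a unit-speed shortest path. By \ref{F:curve} and continuity, $\phi\circ c$ is $1$-Lipschitz on the closure of any interval that contains no fixed point. If $c$ meets the fixed set, let $a$ and $b$ be the first and last times at which it does. Then
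\[
d_W(\phi c(0),\phi c(L))\leq a+d_W(c(a),c(b))+(L-b)=L.
\]
If $c$ does not meet the fixed set, the same bound is immediate. Thus $\phi$ is $1$-Lipschitz, and since $\phi^2=\mathrm{id}$ it is an isometry.

By (c), the measures $\phi_\#\m_W$ and $\m_W$ have density $1$ with respect to each other at every point; at fixed points this is trivial. Both are doubling on each component, so they coincide.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:max}}
The involution $\phi$ permutes the components of $W$. The cones over one orbit of components have an open and closed image in $X$. Since $X$ is connected, $W$ has either one component, or two components that are exchanged by $\phi$.

So $f$ induces a measure-preserving $1$-Lipschitz bijection $\bar f\colon\bar X\to X$, where $\bar X$ is $C_R(Z)/\phi$ or $D_R(Z)$. By compactness $\bar f$ is a homeomorphism, and it is a local isometry away from $\Gamma$.

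\subsubsection*{The map $\bar f$ is an isometry}
Fix $x_0\in X\setminus\Gamma$ and a ball $B\subset X$. Let $\Pi$ be an optimal geodesic plan from $\delta_{x_0}$ to the normalized restriction of $\m$ to $B$. For a small $t_0>0$, its geodesics keep a definite distance from $\Gamma$ up to time $t_0$. For $t\in[t_0,1]$, the measure contraction property gives $(e_t)_\#\Pi\leq C\m$, where $e_t(\gamma)=\gamma_t$; see \cite{GRS16}. Since $\m(\{u<\eta\})\leq C\eta$, we obtain for small $\eta$
\[
\int\frac1\eta\,\mathcal L^1(\{t\mid u(\gamma_t)<\eta\})\,d\Pi(\gamma)\leq C.
\]
If $\gamma$ meets $\Gamma$ at $j$ distinct times, the integrand is at least $j/\operatorname{diam}(X)$ for all small $\eta$. By Fatou's lemma, $\Pi$-almost every geodesic meets $\Gamma$ only finitely often.

For such a geodesic, $\bar f^{-1}\circ\gamma$ is a continuous curve of the same length. Hence $\bar f^{-1}$ does not increase the distance of a dense set of pairs, and $\bar f$ is an isometry.

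\subsubsection*{The bound on $R$}
Suppose that $\kappa>0$ and $R>\pi_\kappa/2$. If $\phi=\mathrm{id}$, then $X=C_R(Z)$. Otherwise, near a seam point that is moved by $\phi$, the space $X$ is isometric to an open subset of $D_R(Z)$. In either case, a neighborhood of some point of $\{r=R\}$ in $C_R(Z)$ embeds isometrically in $X$.

Distances in a warped product depend only on the radial coordinates and on the distance in the fibre. So for a short shortest path $c$ in $Z$, the surface $[0,R]\times_{\sn}c$ embeds isometrically in $C_R(Z)$. Near $\{r=R\}$, this surface is a piece of a round sphere from which a strictly convex disc has been removed. A short boundary arc is a shortest path, and it can be continued minimally either along the boundary or along a tangent great circle. This contradicts non-branching.

\subsubsection*{The converse}
Let $R\leq\pi_\kappa/2$. The warping function $h(r)=\sn(\min\{r,2R-r\})$ of $D_R(Z)$ vanishes at both endpoints. It satisfies $h''+\kappa h\leq0$ in the sense of distributions, and $(h')^2+\kappa h^2=1$ almost everywhere. Under these conditions, $D_R(Z)$ is $\rcd((N-1)\kappa,N)$ by \cite{Ket25}. Its quotient by the measure-preserving isometry $\hat\phi$ is again $\rcd((N-1)\kappa,N)$ by \cite{GKMS18}. \qed

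\subsection{Almost rigidity}
We use three facts about a non-collapsed limit $M_i\to X$ of closed $n$-manifolds with a common lower Ricci bound.
\begin{itemize}
\item Volumes converge, and $X$ has no boundary \cite{CC97}.
\item If $X$ is compact and all its tangent cones are $\R^n$, then for large $i$ the $M_i$ are mutually diffeomorphic, and the Gromov--Hausdorff approximations $M_i\to X$ can be taken to be homeomorphisms \cite[Appendix~1]{CC97}.
\item If the $M_i$ are orientable, then so is every open subset of $X$ that is a manifold \cite{Hon17,BBP24}.
\end{itemize}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:almost}]
Let $M_i=\bar B_R(p_i)$ satisfy \eqref{eq:pinch} with $\delta_i\to0$. It suffices to verify the conclusion along a subsequence. We may assume that $(M_i,p_i)\to(X,p)$, where $X=\bar B_R(p)$ and $\H^n(X)=V_\kappa(R)$.

By the Bishop--Gromov inequality, $\H^n(B_r(p))=V_\kappa(r)$ for all $r\leq R$. So Theorem~\ref{thm:max} applies. The tangent cone at $p$ is $\R^n$, which gives $Z=S^{n-1}$. Hence $R\leq\pi_\kappa/2$ and $X=\mathbf B_k$ for some $k$. Since $X$ has no boundary, $k\neq n$.

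Suppose that $k=0$. Then all tangent cones of $X$ are Euclidean. Rounding off the warping function gives smooth metrics on $\R P^n$ with $\sec\geq\kappa$ that converge to $X$. Interlacing the two sequences shows that $M_i$ is diffeomorphic to $\R P^n$ for large $i$.

Now let $k\geq1$. Suppose, along a subsequence, that $M_i$ is not simply connected. Let $P_i$ be the fibre over $p_i$ in the universal cover $\tilde M_i$. The Dirichlet domain of $q\in P_i$ lies in $\bar B_R(q)$ and has volume at least $(1-\delta_i)V_\kappa(R)$. So two distinct balls $B_R(q)$ and $B_R(q')$ overlap in volume at most $2\delta_iV_\kappa(R)$.

If $d(q,q')\leq2R-\eta$, the overlap contains a ball of radius $\eta/2$. The volume of that ball is bounded below in terms of $\eta$, by the Bishop--Gromov inequality. Therefore $P_i$ is $(2R-o(1))$-separated. It also contains two points at distance at most $2R$, because the closed balls cover the connected space $\tilde M_i$.

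A pointed limit of $(\tilde M_i,P_i)$ thus satisfies the hypotheses of Theorem~\ref{thm:max}, with at least two points in $P$. So the limit is $D=D_R(S^{n-1})$. In particular, the deck group is generated by a single free involution $g_i$ for large $i$. Along a subsequence, $g_i$ converges to an isometric involution $g$ of $D$, and $X=D/g$. All tangent cones of $D$ are Euclidean, while $\mathbf B_k$ has singular points. So $g$ has a fixed point $x$.

Identify $\tilde M_i$ with $D$ by homeomorphisms, so that $g_i\to g$ uniformly. In a biLipschitz chart centered at $x$, we have $|g_i(y)|\leq C|y|+o(1)$. We construct maps $\psi\colon S^j\to\R^n$ with
\[
\psi(-a)=g_i(\psi(a)),\qquad j=0,\dots,n.
\]
Send $S^0$ to $\{0,g_i(0)\}$. Given $\psi$ on $S^j$, extend it to the upper hemisphere of $S^{j+1}$ by coning off to the origin, and to the lower hemisphere by the displayed identity. After $n$ steps the image still has size $o(1)$, so it remains in the chart. By the Borsuk--Ulam theorem, $\psi(a)=\psi(-a)$ for some $a\in S^n$. Then $g_i$ fixes $\psi(a)$, a contradiction.

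So $M_i$ is simply connected for large $i$, and in particular orientable. Therefore the manifold $(D\setminus\operatorname{Fix}\hat\phi_k)/\hat\phi_k\subset X$ is orientable. The fixed set has codimension at least two, so its complement in $D$ is connected. It follows that $\hat\phi_k$ preserves the orientation of $D$. Its degree is $(-1)^{n-k+1}$, so $n-k$ is odd.
\end{proof}

\subsection{Examples in dimension at least four}
We resolve the singular set of $\mathbf B_{n-3}$ with the Eguchi--Hanson space \cite{EH79}. Desingularizations of this kind under a lower Ricci bound go back to Anderson \cite{And90} and Otsu \cite{Ots91}.

\begin{proof}[Proof of the last assertion of Theorem~\ref{thm:almost}]
Choose $\kappa'>\kappa$ and $R'<R$ close to $\kappa$ and $R$, with $R'<\pi_{\kappa'}/2$. Take the doubled ball of curvature $\kappa'$ and radius $R'$, and round off the corner of its warping function symmetrically. This gives a smooth metric $g$ on $S^n$ with $\sec\geq\kappa'$ that is invariant under $\hat\phi_{n-3}$. The quotient orbifold $O$ has radius less than $R$. It is as close as we wish to $\mathbf B_{n-3}$, both in distance and in volume. So it suffices to approximate $O$ by manifolds with $\Ric\geq(n-1)\kappa$ and $b_2>0$.

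The fixed set $\Sigma\cong S^{n-4}$ is totally geodesic and has a parallel normal frame. In Fermi coordinates $(x,y)\in\Sigma\times\R^4$, the involution is $y\mapsto-y$, and $g$ agrees to first order along $\Sigma$ with the product metric $g_0$. Put $r=|y|$, and let $\rho$ be small.

First cut off $g-g_0$ on $\rho\leq r\leq2\rho$. The resulting metric equals $g_0$ on $r\leq\rho$, and its curvature is bounded independently of $\rho$. Next replace the factor $\R^4/\{\pm1\}$ by an Eguchi--Hanson space of scale much smaller than $\rho$, interpolating on $\rho/2\leq r\leq\rho$. We obtain a closed manifold $(M,h)$ with $h=g$ on $r\geq2\rho$. On the remaining part $M_\rho$ we have $\Ric_h\geq-C$, with $C$ independent of $\rho$.

The Eguchi--Hanson metric has the form $dt^2+a(t)^2\sigma_3^2+b(t)^2(\sigma_1^2+\sigma_2^2)$, where $t$ is the distance from the exceptional sphere and $a,b$ are increasing. So $t^2$ is smooth and convex, and $\Delta t^2\geq2$. On the interpolation region, $t^2$ converges smoothly to $r^2$ as the scale tends to zero. Patching $t^2$ with $r^2$ gives a function $q$ on $M_\rho$ that equals $r^2$ for $r\geq\rho$ and satisfies
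\[
\Hess q\geq-o(1),\qquad\Delta q\geq1,\qquad|q|+|dq|=o(1)\qquad\text{as }\rho\to0.
\]

Fix $A$ large and $r_0$ small, independently of $\rho$, and set $\varphi=Aq$ on $M_\rho$. Extend $\varphi$ smoothly to $2\rho\leq r\leq r_0$ as a function of $r$, with
\[
0\leq\varphi'\leq CA\rho\,(\rho/r)^{1/n},\qquad\varphi''\geq-\frac{\varphi'}{nr}.
\]
For this, let $\varphi'$ be a multiple of $r^{-1/n}$ after a short transition. Finally, cut off $\varphi'$ on $r_0\leq r\leq2r_0$. As $\rho\to0$, we have $\varphi\to0$ in $C^1$, and in $C^2$ on $r\geq r_0$. The conformal change formula gives
\[
\Ric_{e^{-2\varphi}h}=\Ric_h+Q+o(1),\qquad Q=(n-2)\Hess\varphi+(\Delta\varphi)\,h.
\]
On $M_\rho$ we have $Q\geq(A-o(1))h$. On $2\rho\leq r\leq r_0$,
\[
\Hess\varphi=\varphi''\,dr^2+\frac{\varphi'}r\big(|dy|^2-dr^2+O(r^2)\big),
\]
and so
\[
Q\geq\Big(3-\frac{n-1}n-O(r^2)\Big)\frac{\varphi'}r\,h\geq0.
\]
On $r\geq r_0$ we have $Q=o(1)$. Since $\kappa'>\kappa$ and $A$ is large, the metric $e^{-2\varphi}h$ has $\Ric\geq(n-1)\kappa$ for small $\rho$. These manifolds converge to $O$ as $\rho\to0$, and so do their volumes.

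The submanifold $\Sigma\times S^2\subset M$ has codimension two. Its normal bundle has Euler number $-2$ on each exceptional sphere. So its Thom class is non-zero in $H^2(M;\mathbb Q)$, and $b_2(M)>0$.
\end{proof}

\end{document}
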